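\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}

\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\zp}{\mathcal Z_P}
\newcommand{\ko}{\Bbbk}

\begin{document}

\title[2-truncated cubes and Massey products]{2-truncated cubes, a small Koszul model and higher Massey products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Limonchenko's theorem that the moment-angle manifold of a certain $n$-dimensional 2-truncated cube has a nontrivial $n$-fold Massey product. We pass to a monomial subalgebra of the Koszul algebra in which there is exactly one defining system, and no cochain that could bound its value. As in the earlier proofs, defining systems respect the multigrading. We show that this convention is necessary: without it the product contains zero for all $n\ge 4$. We then construct 2-truncated cubes, in every dimension at least 4, with Massey products of any order that are nontrivial without the convention.
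\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of Limonchenko~\cite[Theorem 4.5]{Li}, announced in~\cite{Li2}. The theorem concerns an $n$-dimensional simple polytope $\mathcal P$, obtained from the cube by cutting off faces of codimension 2, and classes $\alpha_1,\ldots,\alpha_n\in H^3(\mathcal Z_{\mathcal P})$. It asserts that all Massey products of consecutive classes are defined and that $\langle\alpha_1,\ldots,\alpha_n\rangle$ does not contain zero. The case $n=3$ is due to Baskakov~\cite{Ba}; for more on triple products see~\cite{DS,GL1,BK}. The theorem was extended to other families of polytopes by Buchstaber and Limonchenko~\cite{BL}, and the closest earlier proofs are those of two generalizations. Limonchenko~\cite[Section 3]{Li3} uses Hochster's formula and compares two arbitrary defining systems by nested inductions. Grbi\'c and Linton~\cite[Section 3]{GL} pass to simplicial cochains and evaluate the product on an explicit cycle. Our proof uses neither Hochster's formula nor simplicial cochains. It replaces the Koszul algebra by a subalgebra in which each entry of a defining system has only one monomial available, so that there is nothing to compare.

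The statement can be read in two ways. The proof in~\cite{Li} tacitly takes the entries of a defining system to be homogeneous of the expected multidegree, and so do~\cite[Lemma 3.3]{Li3} and~\cite[Section 2.2]{GL}. We call the resulting product \emph{multigraded}. The \emph{ordinary} product of Kraines~\cite{Kr} allows all defining systems. We settle both readings.
\begin{itemize}
\item For the multigraded product the theorem holds for all $n\ge2$, and the product consists of one nonzero class (Theorem~\ref{main}).
\item For the ordinary product the theorem holds for $n=2,3$ (Theorem~\ref{repair}), but it is \emph{false} for every $n\ge4$ (Proposition~\ref{zero}).
\item It is nevertheless true that for every $n\ge2$ some $n$-dimensional 2-truncated cube has a nontrivial ordinary $n$-fold product, and even a 4-dimensional one does (Theorem~\ref{repair}).
\end{itemize}
We have not seen the last two statements for $n\ge4$ in the literature. The proof of Theorem~\ref{main} does not depend on Section~\ref{sec:ord}, where they are proved.

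Let $\ko$ be a field or $\mathbb Z$, and let $K$ be a simplicial complex with vertex set $[m]=\{1,\ldots,m\}$. Its face ring $\ko[K]$ is the quotient of $\ko[v_1,\ldots,v_m]$ by the squarefree monomials of the non-faces, and its \emph{Koszul algebra} is
$$
A(K)=\Lambda[u_1,\ldots,u_m]\otimes\ko[K],\qquad \deg u_p=1,\quad \deg v_p=2,\quad du_p=v_p.
$$
We give both $u_p$ and $v_p$ the $p$th basis vector of $\mathbb Z^m$ as \emph{multidegree}; then $d$ preserves the multidegree. For a simple polytope $P$ with facets $F_1,\ldots,F_m$, let $K_P$ be the nerve of the family of facets and $\zp$ the moment-angle manifold.

\begin{theo}[{\cite[Theorems 4.5.4 and 6.2.4]{TT}}]
There is an isomorphism of graded algebras $H^*(\zp;\ko)\cong H[A(K_P),d]$.
\end{theo}

As in~\cite{Li}, Massey products in $H^*(\zp)$ are computed in $A(K_P)$. We need them only for classes of odd degree.

\begin{defi}
Let $a_1,\ldots,a_n$ be cocycles of odd degrees. A \emph{defining system} is a family of elements $c_{ij}$, where $1\le i\le j\le n$ and $(i,j)\ne(1,n)$, of degrees $1+\sum_{k=i}^j(\deg a_k-1)$, such that
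$$
c_{ii}=a_i,\qquad dc_{ij}=-\sum_{k=i}^{j-1}c_{ik}c_{k+1,j}.
$$
Its \emph{value} is the class of the cocycle $\sum_{k=1}^{n-1}c_{1k}c_{k+1,n}$. If the $a_i$ are multihomogeneous, the system is called \emph{multigraded} when each $c_{ij}$ has the multidegree of $a_i\cdots a_j$. The \emph{ordinary} (respectively, \emph{multigraded}) \emph{Massey product} of the classes $[a_i]$ is the set of values of all (respectively, all multigraded) defining systems. A product is \emph{defined} if it is nonempty, and \emph{nontrivial} if moreover it does not contain zero.
\end{defi}

We also use the matrix form of this definition, see~\cite{BT}. Number the rows and columns of matrices from $0$ to $n$, and let $E_{ij}$ be the matrix units. Choose any corner entry $c_{1n}$ of the appropriate degree and put $C=\sum c_{ij}E_{i-1,j}$. Then the equations above say that
\begin{equation}\label{MC}
dC+C^2=cE_{0n}
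\end{equation}
for some $c$, and $[c]$ is the value.

\section{2-truncated cubes and their Koszul algebras}

A \emph{2-truncated cube} is a polytope obtained from a cube by successively cutting off faces of codimension 2. Cutting off $F_p\cap F_q$ is dual to subdividing the edge $\{p,q\}$. Among the simplices on the old vertices it removes exactly those that contain both $p$ and $q$.

\begin{defi}[\cite{Li}]
Let $n\ge2$, and number the facets of the $n$-cube so that $F_i$ is opposite to $F_{n+i}$. The polytope $\mathcal P$ is obtained by cutting off, in any order, the faces $F_i\cap F_{n+j}$ with $1\le i<j\le n$ and $(i,j)\ne(1,n)$.
\end{defi}

For $1\le i\le n$ write $x_i=v_i$, $y_i=v_{n+i}$ and $t_i=u_{n+i}$. The part of $A(K_{\mathcal P})$ whose multidegrees are supported on $[2n]$ is a subalgebra and a direct summand as a complex. It equals
$$
A=\Lambda[u_1,\ldots,u_n,t_1,\ldots,t_n]\otimes\ko[x_1,\ldots,x_n,y_1,\ldots,y_n]/\mathcal I,
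$$
where $du_i=x_i$, $dt_i=y_i$ and
\begin{equation}\label{ideal}
\mathcal I=\bigl(x_iy_j\colon i\le j,\ (i,j)\ne(1,n)\bigr).
\end{equation}
For $S,T\subset[n]$ put $u_S=\prod_{i\in S}u_i$ and $t_T=\prod_{j\in T}t_j$.

\begin{defi}
Let $B\subset A$ be the span of the monomials $fu_St_T$ in which $f$ is a monomial in $x_1,\ldots,x_n$ and $fy_j=0$ for every $j\in T$.
\end{defi}

Thus no $y_j$ occurs in $B$, and $t_j$ occurs only together with an $x_i$ that annihilates $y_j$. The next lemma is the usual change-of-rings computation, applied to the variables $y_j$.

\begin{lemm}\label{model}
$B$ is a differential subalgebra of $A$, and $A/B$ is acyclic.
\end{lemm}
\begin{proof}
Clearly $B$ is closed under products. For a monomial of $B$ we have $d(fu_St_T)=f\,d(u_S)\,t_T\in B$.

Write $d=d'+d''$, where $d'$ differentiates only the $u_i$ and $d''$ only the $t_j$. Put $L(f)=\{j\colon fy_j\ne0\}$. Since $\mathcal I$ is generated by products $x_iy_j$, the complex $(A,d'')$ is the direct sum, over the monomials $fu_St_T$ of $B$, of the complexes
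$$
fu_St_T\cdot\bigl(\Lambda[t_j\colon j\in L(f)]\otimes\ko[y_j\colon j\in L(f)]\bigr).
$$
The factor in brackets is the Koszul resolution of $\ko$, so $(A/B,d'')$ is acyclic. Now $d''$ preserves the number of factors $u_i$, and $d'$ lowers it. Filtering by this number shows that $(A/B,d)$ is acyclic.
\end{proof}

\section{Multigraded Massey products}

Put $a_i=x_it_i=v_iu_{n+i}\in B$ and $\alpha_i=[a_i]\in H^3(\mathcal Z_{\mathcal P})$. Every multigraded defining system for these cocycles lies in $A$. The following lemma is an instance of the invariance of Massey products under quasi-isomorphisms~\cite{May}. We include the standard argument to show that it respects the multigrading.

\begin{lemm}\label{gauge}
Every multigraded defining system for $a_1,\ldots,a_n$ has the same value as one whose entries lie in $B$.
\end{lemm}
\begin{proof}
We correct the entries $c_{ij}$, $i<j$, in order of increasing $j-i$. If the entries for all shorter intervals lie in $B$, then $dc_{ij}\in B$. By Lemma~\ref{model}, $c_{ij}+dh\in B$ for some $h$ of even degree and of the same multidegree as $c_{ij}$. Put $E=E_{i-1,j}$, $g=1+hE$ and
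$$
C'=g^{-1}Cg+g^{-1}dg=C+dh\,E+h\,(CE-EC).
$$
Then $dC'+(C')^2=g^{-1}(dC+C^2)g=cE_{0n}$, so $C'$ is a multigraded defining system with the same value. The entry $c_{ij}$ has become $c_{ij}+dh$, and the only other entries that change belong to longer intervals.
\end{proof}

The same substitution with $i=j$ shows that the product does not depend on the representatives of the $\alpha_i$.

\begin{theo}\label{main}
Let $n\ge2$. All Massey products of consecutive classes among $\alpha_1,\ldots,\alpha_n$ are defined. The multigraded product $\langle\alpha_1,\ldots,\alpha_n\rangle$ consists of the single class $\pm[v_1v_{2n}u_2\cdots u_{2n-1}]$, and this class is nonzero.
\end{theo}
\begin{proof}
Put $w_k=u_kt_k$, so that $dw_k=a_k-u_ky_k$, and let
$$
s_{ij}=a_iw_{i+1}\cdots w_j,\qquad \sigma_{ij}=\sum_{k=i}^{j-1}s_{ik}s_{k+1,j},\qquad \omega=s_{1,n-1}u_ny_n.
$$
The Leibniz rule and~\eqref{ideal} give
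\begin{equation}\label{ds}
ds_{ij}=-\sigma_{ij}\quad\text{for }(i,j)\ne(1,n),\qquad ds_{1n}=-\sigma_{1n}+\omega.
\end{equation}
Hence the $s_{ij}$ form a multigraded defining system. It lies in $B$, and its value is $[\sigma_{1n}]=[\omega]=\pm[v_1v_{2n}u_2\cdots u_{2n-1}]$. Its subsystems show that all products of consecutive classes are defined. Note that $\sigma_{ij}$, for $i<j$, is a nonempty signed sum of distinct nonzero monomials.

Let $B_{ij}$ be the component of $B$ in the degree and multidegree of $s_{ij}$. A monomial in $B_{ij}$ has exactly one polynomial factor. This is some $x_l$ with $i\le l\le j$, and the monomial is divisible by $t_i\cdots t_j$. By the definition of $B$ we have $x_ly_i=0$, which forces $l=i$, and $x_ly_j=0$, which then excludes $(i,j)=(1,n)$. Therefore
$$
B_{ij}=\ko\, s_{ij}\quad\text{for }(i,j)\ne(1,n),\qquad B_{1n}=0.
$$

By Lemma~\ref{gauge} it suffices to consider defining systems in $B$, and these have the form $c_{ij}=\lambda_{ij}s_{ij}$ with $\lambda_{ii}=1$. If $i<j$ and the coefficients for all shorter intervals equal $1$, the equation for $c_{ij}$ reads $\lambda_{ij}\sigma_{ij}=\sigma_{ij}$, so $\lambda_{ij}=1$. Thus $(s_{ij})$ is the only multigraded defining system in $B$. Finally, $\sigma_{1n}\ne0$ is not a coboundary in $B$, because $B_{1n}=0$. By Lemma~\ref{model} its class in $H(A)\subset H^*(\mathcal Z_{\mathcal P})$ is nonzero.
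\end{proof}

\begin{rema}
Monomials of the form $s_{ij}$ and the class $[\omega]$ already appear in~\cite{Li}; the simplification comes from the subalgebra $B$. The proof uses only the induced subcomplex of $K_{\mathcal P}$ on $[2n]$, so it applies to any simplicial complex with this induced subcomplex.
\end{rema}

\section{Ordinary Massey products}\label{sec:ord}

We first show that the word ``multigraded'' cannot be removed from Theorem~\ref{main}.

\begin{prop}\label{zero}
For $n\ge4$ the ordinary product $\langle\alpha_1,\ldots,\alpha_n\rangle$ in $H^*(\mathcal Z_{\mathcal P})$ contains every multiple of $[\omega]$. In particular, it contains zero.
\end{prop}
\begin{proof}
Put $b_i=s_{i,n-3}t_{n-2}t_{n-1}$ for $1\le i\le n-3$, and $e=y_nu_{n-2}u_{n-1}u_n$. These elements have the degrees of $s_{i,n-2}$ and $s_{n-1,n}$, respectively. For $\lambda\in\ko$ set
$$
c_{i,n-2}=s_{i,n-2}+b_i\quad(1\le i\le n-3),\qquad c_{n-1,n}=s_{n-1,n}+\lambda e,
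$$
and $c_{ij}=s_{ij}$ otherwise. By~\eqref{ideal} and~\eqref{ds} we have $de=0$ and $db_i=-\sum_{k=i}^{n-4}s_{ik}b_{k+1}$, so the equations for the modified entries hold. The new terms in the other equations and in the value are
$$
b_is_{n-1,n-1},\qquad b_is_{n-1,n},\qquad \lambda s_{i,n-2}e,\qquad \lambda b_ie.
$$
The first two vanish because $t_{n-1}^2=0$. The third vanishes because $u_{n-2}^2=0$ if $i<n-2$, and because $x_{n-2}y_n=0$ if $i=n-2$. The fourth vanishes for $i\ge2$ because $x_iy_n=0$, while $b_1e=-\omega$. So $(c_{ij})$ is a defining system with value $(1-\lambda)[\omega]$.
\end{proof}

\begin{exam}
For $n=4$ we have added the cocycle $v_1u_5u_6u_7$ to $s_{12}$ and a multiple of the cocycle $v_8u_2u_3u_4$ to $s_{34}$. Both have degree 5, as required, but not the multidegrees of these entries. They are the two factors in the decomposition of $[\omega]$ noted in~\cite[Section 4]{Li}.
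\end{exam}

This coincidence of degrees disappears if each vertex $n+j$ is replaced by a large set of vertices; other ways of raising the degrees are used in~\cite{Li3,GL}. To handle all defining systems we turn them into triangular representations, following an idea of Dwyer~\cite{Dw}, and evaluate nested commutators like those in~\cite{GPTW}.

\begin{prop}\label{crit}
Let $n\ge2$, and let $N\ge n-2$ be odd and positive. Suppose that $K$ has vertices $1,\ldots,n$ and pairwise disjoint $N$-element sets $Y_1,\ldots,Y_n$ of further vertices. Put $V_j=\{1\}\cup Y_1\cup\dots\cup Y_{j-1}$ and assume that
\begin{itemize}
\item[(a)] $i$ is adjacent to no vertex of $Y_j$ whenever $i\le j$ and $(i,j)\ne(1,n)$;
\item[(b)] $j$ is adjacent to all of $V_j$ for $2\le j\le n$, and every vertex of $Y_n$ is adjacent to all of $V_n$.
\end{itemize}
Put $t_i=\prod_{q\in Y_i}u_q$ and $a_i=v_it_i$. Then the ordinary Massey product of $[a_1],\ldots,[a_n]$ in $H[A(K),d]$ is nontrivial.
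\end{prop}
\begin{proof}
By (a), the computation~\eqref{ds} remains valid with $dt_k$ in place of $y_k$, so the product is defined. Suppose that it contains zero. For a suitable corner entry, \eqref{MC} becomes $dC+C^2=0$.

Let $\Lambda=\Lambda[u_1,\ldots,u_m]$ and $\partial_p=\partial/\partial u_p$, so that $d=\sum v_p\partial_p$. Let $\mathfrak m\subset A(K)$ be the ideal generated by all the $v_p$. Every entry of $C$ lies in $\mathfrak m$. Indeed, by induction on $j-i$ we have $dc_{ij}\in\mathfrak m^2$, so the component of $c_{ij}$ in $\Lambda$ is killed by every $\partial_p$, and it vanishes since its degree is positive. Write $C\equiv\sum v_pC_p$ modulo $\mathfrak m^2$, with matrices $C_p$ over $\Lambda$, and consider the odd operators $D_p=\partial_p+C_p$ on $\Lambda^{\oplus(n+1)}$. Brackets will denote graded commutators. The coefficient of $v_pv_q$ in $(d+C)^2=0$ gives
\begin{equation}\label{comm}
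[D_p,D_q]=0\quad\text{for every edge }\{p,q\}\text{ of }K.
\end{equation}

Put $\ad_p=[D_p,\,\cdot\,]$, and $\ad_S=\ad_{p_1}\cdots\ad_{p_r}$ for $S=\{p_1<\dots<p_r\}$. A nested commutator of $r\ge2$ operators $D_p$ is a strictly upper triangular matrix over $\Lambda$, whose entry in position $(k,l)$ has degree $(l-k)(N+1)-r$. Let $\varepsilon$ be the ring homomorphism that sends a matrix over $\Lambda$ to its constant term. We claim that for $S\subset\{2,\ldots,j-1\}$ and $\varnothing\ne T\subset Y_j$,
\begin{equation}\label{short}
\varepsilon(\ad_S\ad_TD_j)=
\begin{cases}
\pm E_{j-1,j},&\text{if }S=\varnothing\text{ and }T=Y_j,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
Here $r\le N+n-1<2(N+1)$, so only the positions $(k-1,k)$ can have degree zero. Products of strictly upper triangular matrices contribute nothing to these positions, and $(C_p)_{k-1,k}$ equals $t_k$ for $p=k$ and zero otherwise. So the entry in position $(k-1,k)$ is zero for $k\ne j$, and for $k=j$ it is obtained from $t_j$ by applying the $\partial_p$ with $p\in S\cup T$. This proves~\eqref{short}.

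Now put
$$
h_j=\ad_{Y_j}\cdots\ad_{Y_1}D_1,\qquad H_j=\ad_{\{2,\ldots,j\}}h_j.
$$
Then $\varepsilon(H_1)=\pm E_{01}$ by~\eqref{short}. For $j\ge2$ the commutator $h_{j-1}$ involves only the $D_p$ with $p\in V_j$, so $[D_j,h_{j-1}]=0$ by (b) and~\eqref{comm}. Apply $\ad_{\{2,\ldots,j-1\}}\ad_{Y_j}$ to this identity and expand by the Leibniz rule. The terms in which no $\ad_q$ with $q\in Y_j$ acts on $D_j$ add up to $\pm H_j$. Hence
$$
H_j=\sum_{S,T}\pm\bigl[\ad_S\ad_TD_j,\ \ad_{S'}\ad_{T'}h_{j-1}\bigr],
$$
where $S\sqcup S'=\{2,\ldots,j-1\}$, $T\sqcup T'=Y_j$ and $T\ne\varnothing$. By~\eqref{short} only one term survives $\varepsilon$, and $\varepsilon(H_j)=\pm[E_{j-1,j},\varepsilon(H_{j-1})]$. By induction, $\varepsilon(H_n)=\pm E_{0n}\ne0$. But (b) and~\eqref{comm} also give $[D_q,h_{n-1}]=0$ for $q\in Y_n$. So $h_n=0$ and $H_n=0$, a contradiction.
\end{proof}

\begin{theo}\label{repair}
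For $n=2,3$ the ordinary product $\langle\alpha_1,\ldots,\alpha_n\rangle$ in $H^*(\mathcal Z_{\mathcal P})$ is nontrivial. For all $n\ge4$ and $r\ge4$ there is an $r$-dimensional 2-truncated cube $Q$ with a nontrivial ordinary $n$-fold Massey product in $H^*(\mathcal Z_Q)$.
\end{theo}
\begin{proof}
For $n\le3$ apply Proposition~\ref{crit} to $K_{\mathcal P}$, with $N=1$ and $Y_j=\{n+j\}$.

For $n\ge4$ choose an odd $N\ge n-2$. Take a polygon $G_1$ with sides labelled by $V_n$, and a polygon $G_2$ with sides labelled by $\{2,\ldots,n\}\cup Y_n$. Each has at least four sides and so is obtained from a square by cutting off vertices. Hence $G_1\times G_2\times[0,1]^{r-4}$ is a 2-truncated cube. It satisfies (b), because every pair listed in (b) has one label from each polygon. Now cut off, one after another, all nonempty faces $F_i\cap F_q$ for the pairs listed in (a). No pair is listed in both (a) and (b), so the resulting 2-truncated cube $Q$ satisfies both conditions.
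\end{proof}

\begin{rema}
Taking $r=n$ recovers, for ordinary Massey products, the existence statement of~\cite{Li} for $n$-dimensional 2-truncated cubes. For $n\ge4$ our classes have degree $N+2$ rather than 3, and we do not claim that $Q$ is a nestohedron.
\end{rema}

\begin{thebibliography}{99}

\bibitem{BT} I.\,K.~Babenko and I.\,A.~Taimanov. \emph{Massey products in symplectic manifolds}, Sb. Math. \textbf{191} (2000), no.~8, 1107--1146.

\bibitem{Ba} I.\,V.~Baskakov. \emph{Massey triple products in the cohomology of moment-angle complexes}, Russian Math. Surveys \textbf{58} (2003), no.~5, 1039--1041.

\bibitem{BK} V.~Buchstaber and M.~Kornev. \emph{Hochschild polytopes and Massey products}, preprint (2026); arXiv:2612.18847.

\bibitem{BL} V.\,M.~Buchstaber and I.\,Yu.~Limonchenko. \emph{Massey products, toric topology and combinatorics of polytopes}, Izv. Math. \textbf{83} (2019), no.~6; arXiv:1912.12705.

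\bibitem{TT} V.\,M.~Buchstaber and T.\,E.~Panov. \emph{Toric Topology}, Mathematical Surveys and Monographs, 204, Amer. Math. Soc., Providence, RI, 2015.

\bibitem{DS} G.~Denham and A.\,I.~Suciu. \emph{Moment-angle complexes, monomial ideals, and Massey products}, Pure Appl. Math. Q. \textbf{3} (2007), no.~1, 25--60.

\bibitem{Dw} W.\,G.~Dwyer. \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra \textbf{6} (1975), 177--190.

\bibitem{GL1} J.~Grbi\'c and A.~Linton. \emph{Lowest-degree triple Massey products in moment-angle complexes}; arXiv:1908.02222.

\bibitem{GL} J.~Grbi\'c and A.~Linton. \emph{Non-trivial higher Massey products in moment-angle complexes}, Adv. Math. \textbf{387} (2021); arXiv:1911.07083.

\bibitem{GPTW} J.~Grbi\'c, T.~Panov, S.~Theriault and J.~Wu. \emph{The homotopy types of moment-angle complexes for flag complexes}, Trans. Amer. Math. Soc. \textbf{368} (2016), no.~9, 6663--6682.

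\bibitem{Kr} D.~Kraines. \emph{Massey higher products}, Trans. Amer. Math. Soc. \textbf{124} (1966), 431--449.

\bibitem{Li} I.~Limonchenko. \emph{Moment-angle manifolds, 2-truncated cubes and Massey operations}; arXiv:1510.07778.

\bibitem{Li2} I.\,Yu.~Limonchenko. \emph{Massey products in cohomology of moment-angle manifolds for 2-truncated cubes}, Russian Math. Surveys \textbf{71} (2016), no.~2, 376--378.

\bibitem{Li3} I.~Limonchenko. \emph{Topology of polyhedral products over simplicial multiwedges}; arXiv:1711.00461.

\bibitem{May} J.\,P.~May. \emph{Matric Massey products}, J. Algebra \textbf{12} (1969), 533--568.

\end{thebibliography}
\end{document}
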